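\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{maintheorem}{Main theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vh}{\hat\vartheta}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Ly}{\mathcal L}
\newcommand{\tq}{\tilde q}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}

\begin{document}

\title[Heat conduction through a compressible gas]{On the stability of heat conduction through a compressible gas between two plates at arbitrary temperatures}
\author{Claude}
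\date{Autonomous unpublished manuscript}

\keywords{Compressible Navier--Stokes--Fourier equations, nonequilibrium steady state, Lyapunov functional, large data, acoustic damping}
\subjclass[2020]{35Q30, 35B35, 35B40, 76N10}

\begin{abstract}
We study one-dimensional motions of a viscous, heat conducting ideal gas between two rigid plates held at different temperatures. The ratio of these temperatures, the Prandtl number and the adiabatic exponent are arbitrary. We prove that the steady conduction state attracts exponentially all solutions whose initial energy per unit mass, relative to this state, lies below any prescribed bound, once the total mass is large, that is, once the Knudsen number is small. The threshold and the rate do not depend on gradients or pointwise bounds of the data. The proof combines a Lyapunov functional, obtained by a spatially dependent renormalization of the heat equation, with the damping of sound of arbitrary amplitude by an isothermal wall.
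\end{abstract}

\maketitle

\section{Setting of the problem and the main result}

An ideal polytropic gas fills the layer between two rigid plates with constant, generally different, temperatures. There is no body force. The gas can stay at rest and conduct heat from one plate to the other. We ask whether its one-dimensional motions return to this state. Thermodynamics does not decide the question: a compressible gas can turn part of the heat passing through it into work, and might thereby sustain oscillations.

In Lagrangian mass coordinates, the specific volume $v$, the velocity $u$ and the temperature $\vt$ satisfy
\begin{align}
v_t&=u_x,\label{mass}\\
u_t&=\sigma_x,\label{mom}\\
c_v\vt_t&=\sigma u_x+\eps q_x\label{heat}
\end{align}
in $(0,\infty)\times(0,1)$, where
\[
p=\frac{\vt}{v},\qquad \sigma=\eps\frac{u_x}{v}-p,\qquad q=\kappa\frac{\vt_x}{v}.
\]
We prescribe
\begin{equation}\label{data}
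(v,u,\vt)(0,\cdot)=(v_0,u_0,\vt_0),\qquad u=0,\quad \vt=\vh\quad\text{at }x=0,1,
\end{equation}
where, for a given $a\in\R$,
\[
\vh(x):=e^{ax}\Big/\int_0^1e^{ay}\dd y,\qquad\text{and}\qquad \int_0^1v_0\dd x=1 .
\]
This is the general problem with constant coefficients, in dimensionless form. The units are the width of the layer, the mass $M$ per unit area, the logarithmic mean $\vt_*$ of the plate temperatures, and the speed $\sqrt{\mathsf R\vt_*}$, where $\mathsf R$ is the gas constant. The ratio of the plate temperatures is $e^a$. If $\mu$ is the viscosity and $\gamma>1$ the adiabatic exponent, then $c_v=1/(\gamma-1)$, the constant $\kappa$ is the heat conductivity divided by $\mathsf R\mu$, and
\[
\eps=\frac{\mu}{M\sqrt{\mathsf R\vt_*}}
\]
is the Knudsen number. The equations describe a gas only when $\eps$ is small. For a layer of air one centimetre thick it is about $10^{-5}$.

The steady conduction state is $(v,u,\vt)=(\vh,0,\vh)$. We measure the distance from it by the relative energy per unit mass
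\begin{equation}\label{defE}
\E:=\int_0^1\Big(\frac{u^2}{2}+c_v\vh\,\Phi(\tau)+\vh\,\Phi(\phi)\Big)\dd x,\qquad
\tau:=\ln\frac{\vt}{\vh},\quad \phi:=\ln\frac{v}{\vh},
\end{equation}
where $\Phi(z):=e^z-1-z$. Our result is the following.

\begin{maintheorem}
Let $a\in\R$ and $c_v,\kappa,R>0$ be arbitrary. There are $\eps_0,\lambda,C>0$ such that, for $0<\eps\le\eps_0$, every strong solution of \eqref{mass}--\eqref{data} with $\E(0)\le R$ is global and satisfies
\[
\E(t)\le Ce^{-\lambda\eps(t-s)}\E(s)\qquad\text{for all }t\ge s\ge0 .
\]
\end{maintheorem}

The data enter only through $R$. They may oscillate on any scale, approach vacuum or absolute zero, and produce strong shock layers. The time $1/\eps$ in the estimate is the time of heat diffusion across the layer. The theorem has two limitations. The threshold $\eps_0$ depends on $R$, and it comes from a compactness argument, so it is not explicit. We do not prove that, for a fixed $\eps$, solutions of arbitrarily large energy converge.

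Let us recall what is known. For insulated walls, or walls with a common temperature, the one-dimensional theory for large data goes back to Kazhikhov and Shelukhin \cite{KS}, see also \cite{AKM,Jiang}. It starts from the monotonicity of $\E$, which is no longer available when $a\ne0$. Ball and Knowles \cite{BK} found Lyapunov functions for certain materials with nonuniform boundary temperature. Their argument does not cover \eqref{heat}, where the conductivity in material coordinates, $\kappa/v$, depends on the deformation. For compressible fluids in three dimensions with prescribed wall temperature, weak solutions were constructed in \cite{CF} and absorbing sets in \cite{FS}. The closest stability result is that of Feireisl, Lu and Sun \cite{FLS}. It holds in three dimensions and for all weak solutions, under different constitutive assumptions, but the wall temperature must be nearly constant. Viscous contact waves on the whole line have been studied extensively, see for instance \cite{HW,LL,Zheng}. There sound escapes to infinity, which it cannot do between plates. We know of no earlier nonlinear stability theorem for an ideal gas in a closed container with a large ratio of wall temperatures, even for small perturbations.

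Our starting point is the work of Abbatiello, Bul\'i\v{c}ek and Kaplick\'y \cite{ABK} on incompressible fluids, see also \cite{ABK2} and the earlier papers \cite{BLMV,DPR}. They multiply the heat equation by a function of a quotient formed from the actual and the steady temperature. The steady equation then cancels the term carrying the large steady gradient. They tune the function so that the remainder is controlled by the velocity, which decays for an independent reason. We carry this scheme over to a compressible gas. The multiplier $1-\vh/\vt$ gives
\begin{equation}\label{basic}
\ddt\E+\eps\int_0^1\frac{\vh}{v}\Big(\frac{u_x^2}{\vt}+\kappa\tau_x^2\Big)\dd x=\eps\kappa a\int_0^1p\,(e^{-\tau})_x\dd x .
\end{equation}
The right-hand side vanishes if the pressure does not depend on $x$, which is the cancellation of \cite{ABK}. In general it has the same order in $\eps$ as the dissipation, and the factor $a$ is large. We tune the multiplier at very low temperatures, where this term is singular, and use the momentum equation to bound what remains by the kinetic energy.

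The main difference from \cite{ABK} is that the kinetic energy of a gas does not decay by itself. We show that it is nevertheless negligible compared with the dissipation. The reason is simple. In a motion without dissipation every particle keeps its entropy. The particle at a wall also keeps its temperature, and hence its pressure. Since it is at rest, the Euler equations have constant Cauchy data at the wall, and the whole gas is at rest.

Several tools are borrowed. We use the stress potential of \cite{KS}, the pressure estimate and the effective viscous flux argument of Lions \cite{Lions}, an interaction functional in the spirit of Bony \cite{Bony}, and sidewise energy estimates as in control theory \cite{Zuazua}. Damping of sound in boundary layers is classical, and was exploited in the incompressible limit in \cite{DGLM}.

Section~\ref{S2} contains the precise statement, and Section~\ref{S3} its proof.

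\section{Precise statement of the result}\label{S2}

We write $\int$ for $\int_0^1\dd x$, $\|\cdot\|_r$ for the norm of $L^r(0,1)$, and $\one_S$ for the indicator of a set $S$. We put $c_p:=c_v+1$, so that $\gamma=c_p/c_v$.

\subsection{Class of solutions}

\begin{definition}
The data are \emph{admissible} if $v_0\in H^1(0,1)$, $u_0,\vt_0-\vh\in H^1_0(0,1)$, $\int v_0=1$, and $v_0,\vt_0>0$ on $[0,1]$. A \emph{strong solution} on $[0,T]$ satisfies \eqref{mass}--\eqref{data} almost everywhere, with $v,\vt>0$ on $[0,T]\times[0,1]$ and
\[
v\in H^1(0,T;H^1),\qquad u,\ \vt-\vh\in L^2(0,T;H^2\cap H^1_0)\cap H^1(0,T;L^2).
\]
\end{definition}

We use the standard local theory, cf.\ \cite[Chapter~2]{AKM}: admissible data generate a unique strong solution, which can be continued as long as its $H^1$ norm stays bounded and $v,\vt$ stay away from zero. For a strong solution we have $\sigma,q\in L^2(0,T;H^1)$, which justifies the chain rules and integrations by parts below. Moreover, $\int v=1$ at all times.

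\subsection{Auxiliary functions}

Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$, and put $\xi(z):=\chi(|z|-1)$. Let $J=J(\eps)$ be the largest integer with $\eps e^{J/2}J^{1/3}\le1$. We always take $\eps$ so small that $J\ge2$. Then $J\to\infty$ as $\eps\to0$, and
\begin{equation}\label{J}
\eps e^{j/2}\le j^{-1/3}\quad(1\le j\le J),\qquad \eps^2e^J\ge\frac1{2e}J^{-2/3}.
\end{equation}
Set $\overline\vt:=1+\max\vh$ and $g:=\overline\vt-\vh\ge1$. Our Lyapunov functional is
\[
\Ly:=\E+c_v\int g\int_\tau^\infty\chi^2(z+J)\dd z .
\]
It corresponds to multiplying \eqref{heat} by $1-h$, where
\begin{equation}\label{defh}
h:=\frac{\vh+g\,\chi^2(\tau+J)}{\vt}.
\end{equation}
Thus the reference temperature is $\vh(x)$ for $\tau\ge1-J$, and the constant $\overline\vt$ for $\tau\le-J$. The inner integral in $\Ly$ is at most $(-1-\tau)_+\le\Phi(\tau)$, whence
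\begin{equation}\label{equiv}
\E\le\Ly\le K_0\E,\qquad K_0:=\overline\vt/\min\vh .
\end{equation}
The corresponding dissipation is
\[
\D:=\int\frac{\Gamma^2}{v},\qquad \Gamma:=\Big(\frac{u_x^2}{\vt}+\big(\tau_x+a\one_{\{\tau\le-J\}}\big)^2\Big)^{1/2}.
\]

\subsection{Result}

\begin{theorem}\label{T}
Let $a\in\R$ and $c_v,\kappa,R>0$. There exist $\eps_0,\lambda>0$, depending only on these four numbers, with the following property. If $0<\eps\le\eps_0$ and the data are admissible with $\E(0)\le R$, then the strong solution is global and
\begin{equation}\label{decay}
\E(t)\le4eK_0\,e^{-\lambda\eps(t-s)}\E(s)\qquad\text{for all }t\ge s\ge0.
\end{equation}
Moreover, the solution is bounded in $H^1(0,1)$ uniformly in time, and
\begin{equation}\label{unif}
\|(v-\vh,u,\vt-\vh)(t)\|_\infty\le C_0e^{-\lambda\eps t/4},
\end{equation}
where $C_0$ depends also on $\eps$ and on the data.
\end{theorem}

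\section{Proof of Theorem~\ref{T}}\label{S3}

Section~\ref{S31} collects the basic identities. Sections~\ref{S32} and~\ref{S33} control the parts of the gas that are very dense or very cold. The damping by the wall is proved in Section~\ref{S34}. These estimates give the Lyapunov inequality in Section~\ref{S35}, and we conclude in Section~\ref{S36}.

Until Section~\ref{S36} we consider a strong solution on an interval $I=[t_1,t_2]$ and assume that
\begin{equation}\label{boot}
\E\le R_1:=5K_0R\qquad\text{on }I .
\end{equation}
Positive constants $c,C$ depend only on $a,c_v,\kappa,R$, and subscripts indicate further dependence. The symbol $o(1)$ denotes a quantity that depends only on these four numbers and on $\eps$, and tends to zero with $\eps$. In particular, it is independent of the solution and of $I$. We write $\iint$ for integrals over $I\times(0,1)$ and put
\[
\A:=\int_I(\E+\D)\dd t+\E(t_1)+\E(t_2),\qquad \B:=\eps\int_I(\E+\D)\dd t+\sup_I\E .
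\]
Since $\eps\le1/2$, we have $\eps\A\le\B$.

\subsection{Elementary inequalities and identities}\label{S31}

Assumption \eqref{boot} gives
\begin{equation}\label{L1}
\|u\|_2+\|\vt\|_1+\|\tau\|_1+\|\phi\|_1\le C .
\end{equation}
Since $\int v=1$, we have $\|\Gamma\|_1\le\sqrt\D$. It follows that
\begin{equation}\label{sup}
\|\tau\|_\infty\le C\sqrt\D,\qquad \|u\|_\infty^2\le\|u_x\|_1^2\le\D\int v\vt\le\D\|\vt\|_\infty .
\end{equation}
For the first inequality, note that $\max\{\tau,-J\}$ vanishes at the walls and has variation at most $\sqrt\D$. This settles the case $\D\le1$. If $\D>1$, use $|\tau_x|\le\Gamma+|a|$. We shall often use
\begin{equation}\label{uxv}
|\phi_t|=\frac{|u_x|}{v}\le\sqrt p\,\frac{\Gamma}{\sqrt v}.
\end{equation}

Define
\[
\Psi(t,x):=\int_0^1v(t,z)\int_z^xu(t,y)\dd y\dd z,\qquad \Sigma(t):=\int(u^2+\vt).
\]
Then $\Psi_x=u$, and \eqref{mass}, \eqref{mom} give $\Psi_t=\int u^2+\sigma-\int v\sigma=\sigma+\Sigma$. Together with \eqref{L1} and Jensen's inequality this yields
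\begin{equation}\label{kaz}
p=\Sigma-\Psi_t+\eps\phi_t,\qquad |\Psi|\le C,\qquad c\le\Sigma\le C .
\end{equation}
The function $Y:=\int_0^x(v-\vh)\dd y$ vanishes at the walls and satisfies $Y_t=u$. Testing \eqref{mom} with it, we obtain
\begin{equation}\label{virial}
\ddt\int\big(uY+\eps\vh\,\Phi(\phi)\big)=\int(u^2+\vt-p\vh).
\end{equation}

Finally, put
\[
\tq:=q-\kappa a=\frac{\kappa}{v}\big(\vt\tau_x+a(\vt-v)\big).
\]
For a smooth function $f=f(u,\tau)$, equations \eqref{mom} and \eqref{heat} give the renormalized equation
\begin{equation}\label{ren}
\partial_tf+\partial_x(pf_u)=p\,\partial_xf_u-\frac{f_\tau u_x}{c_vv}+\eps(\partial_xG_f+H_f),
\end{equation}
where
\[
G_f:=\frac{f_uu_x}{v}+\frac{f_\tau\tq}{c_v\vt},\qquad
H_f:=-\frac{u_x\partial_xf_u}{v}+\frac{f_\tau u_x^2}{c_vv\vt}-\tq\,\partial_x\Big(\frac{f_\tau}{c_v\vt}\Big).
\]

\subsection{Uniform estimates for the pressure and the specific volume}\label{S32}

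\begin{lemma}\label{Lp}
For $l\ge1$ and $1\le n<J$ we have
\begin{align}
\iint_{\{|\phi|>1\}\cup\{|\tau|>1\}}(1+p)&\le C\A,\label{p1}\\
\iint_{\{\phi<-l\}}p&\le C\Big(\frac1l+\eps\Big)\A,\label{p2}\\
\iint_{\{|\tau|\le n\}}v\tq^{\,2}&\le C_n\A,\label{p3}\\
\int_I\E\dd t&\le C\int_I\D\dd t+C\sup_I\E.\label{p4}
\end{align}
\end{lemma}

\begin{proof}
Let $\beta(\phi):=\min\{1,(-\phi-1)_+/l\}$, and let $B$ be its primitive with $B(0)=0$. Then $\beta\le\Phi/l$ and $|B|\le\Phi$. Multiplying \eqref{kaz} by $\beta(\phi)$, we get
\[
\iint p\beta=\iint\Sigma\beta+\iint\Psi\beta'\phi_t+\Big[\int(\eps B-\Psi\beta)\Big]_{t_1}^{t_2}.
\]
By \eqref{uxv} and Young's inequality,
\begin{equation}\label{p5}
\iint_{\{\phi\le-l-1\}}p\le C\Big(\frac1l+\eps\Big)\A+\frac Cl\iint_{\{-l-1<\phi<-1\}}p .
\end{equation}
Recall that $p=e^{\tau-\phi}$. On the part of $\{|\phi|>1\}\cup\{|\tau|>1\}$ where $\phi>-2$, we have $1+p\le C(\Phi(\tau)+\Phi(\phi))$. Hence \eqref{p5} with $l=1$ gives \eqref{p1}. Then \eqref{p5} and \eqref{p1} give \eqref{p2}. Estimate \eqref{p3} follows from \eqref{p1}, because for $|\tau|\le n$
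\[
\frac{(\vt-v)^2}{v}\le C_n\big(\Phi(\tau)+\Phi(\phi)+p\one_{\{\phi<-1\}}\big).
\]

For \eqref{p4} we show that the right-hand side of \eqref{virial} is at most $C\D-c\E$. If $\D>1$, this follows from \eqref{boot} and \eqref{L1}. Let $\D\le1$ and put $W:=e^\phi+e^{-\phi}-2\ge\Phi(\phi)$. We use $\int\vh(e^\phi-1)=0$, the identity $(e^\phi-1)^2=e^\phi W$, and \eqref{sup}:
\[
\int(p\vh-\vt)=\int\vt W-\int(\vt-\vh)(e^\phi-1)\ge c\int W-C\D .
\]
Since $\int(u^2+\Phi(\tau))\le C\D$ by \eqref{sup}, the claim follows. It remains to integrate \eqref{virial} in time. Here $|\int uY|\le C\E$, because Pinsker's inequality gives $\|Y\|_\infty^2\le\|v-\vh\|_1^2\le2\int\vh\,\Phi(\phi)$.
\end{proof}

\subsection{Uniform estimates at low temperatures}\label{S33}

The right-hand side of \eqref{basic} involves the density $1/v=p/\vt$, which Lemma~\ref{Lp} does not control where the gas is cold. The next lemma does so down to the level $\tau=-J$. Below this level it controls the mean stress.

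\begin{lemma}\label{Lc}
For $2\le n<J$ we have
\begin{equation}\label{cold}
\eps\iint_{\{-J<\tau<-n\}}\frac1v\le Cn^{-1/6}\B,\qquad
\frac1\eps\Big|\iint g\,\chi^2(\tau+J)\,\sigma\Big|\le CJ^{-1/3}\B .
\end{equation}
\end{lemma}

\begin{proof}
Fix $2\le j\le J$ and put $k:=e^{j/2}$, so that $\eps k\le j^{-1/3}$. Define the complex-valued functions
\[
F:=\sqrt g\,\chi(\tau+j)e^{iku},\qquad F_1:=\frac{\sqrt g\,\chi'(\tau+j)e^{iku}}{c_v\vt}.
\]
By \eqref{mom} and \eqref{heat} we have $F_t=G_x+H$, with
\[
G:=ik\sigma F+\eps qF_1,\qquad H:=-ik\sigma F_x+\sigma u_xF_1-\eps q\,\partial_xF_1 .
\]
Both $F$ and $G$ vanish at the walls, and $\overline FF_1$ is real. Hence the interaction functional
\[
\mathcal Q:=\operatorname{Im}\int_0^1\overline{F(x)}\int_0^xF(y)\dd y\dd x
\]
satisfies
\begin{equation}\label{inter}
\Big|\ddt\mathcal Q-2k\int g\chi^2(\tau+j)\sigma\Big|\le2\|F\|_1\|H\|_1 .
\end{equation}
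As $\Phi(\tau)\ge cj$ for $\tau<1-j$, we have $\|F\|_1\le C\E/j$, and so $|\mathcal Q|\le C\E/j^2$.

To estimate $H$, put $\rho_j:=k\sqrt\vt\,\one_{\{\tau<1-j\}}\le C$. Where $\chi'(\tau+j)\ne0$, we have $\rho_j\ge c$ and $|\tau_x|\le\Gamma$. Therefore, on the set $\{\tau<1-j\}$, outside of which $H$ vanishes,
\begin{gather*}
k|u_x|\le\rho_j\Gamma,\qquad k^2|\sigma|\le\frac{\eps k\rho_j\Gamma+\rho_j^2}{v},\\
|F_x|+\frac{|u_xF_1|}{k}\le C(1+\rho_j\Gamma),\qquad |q\,\partial_xF_1|\le C\rho_j^2\,\frac{1+\Gamma^2}{v}.
\end{gather*}
Since $\eps k\le1$, these bounds give $k|H|\le C\big((\rho_j^2+\eps k)\Gamma^2+\rho_j^2\big)/v$. Set
\[
d_j:=\iint(\rho_j^2+\eps e^{j/2})\frac{\Gamma^2}{v},\qquad z_j:=e^j\iint_{\{\tau<-j\}}p .
\]
Then $\iint\rho_j^2/v=ez_{j-1}$. Summing two geometric series, we find $\sum_{j=2}^Jd_j\le C\A$. Multiplying \eqref{inter} by $k\le1/\eps$ and integrating over $I$, we obtain
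\begin{equation}\label{stress}
e^j\Big|\iint g\chi^2(\tau+j)\sigma\Big|\le\frac Cj(d_j+z_{j-1})+\frac{C\B}{\eps j^2}.
\end{equation}

Now write $p=-\sigma+\eps u_x/v$. On $\{\tau<1-j\}$ we have
\[
\eps k^2|u_x|\le\eps k\rho_j\Gamma\le\sqrt{\eps k}\,(\eps k\Gamma^2+\rho_j^2).
\]
As $g\ge1$, it follows from \eqref{stress} that
\begin{equation}\label{rec}
z_j\le Cj^{-1/6}(d_j+z_{j-1})+\frac{C\B}{\eps j^2},\qquad 2\le j\le J .
\end{equation}
By \eqref{p1}, $z_1\le C\B/\eps$. Choose $j_0$ so that the coefficient $Cj^{-1/6}$ in \eqref{rec} is at most $1/2$ for $j\ge j_0$. We iterate \eqref{rec} up to $j_0$, and then sum it over $j\ge j_0$ and absorb. This gives $\sum_{j=1}^Jz_j\le C\B/\eps$. Summing \eqref{rec} once more, we get
\[
\sum_{j=n}^Jz_j\le Cn^{-1/6}\B/\eps .
\]
The first estimate in \eqref{cold} follows, because $1/v\le Ce^jp$ where $-j-1\le\tau<-j$. By \eqref{stress} with $j=J$, the second quantity in \eqref{cold} is at most $C\B/(J\eps^2e^J)$, and \eqref{J} completes the proof.
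\end{proof}

\subsection{Damping of the velocity by an isothermal wall}\label{S34}

The following lemma replaces the decay of kinetic energy in an incompressible fluid.

\begin{lemma}\label{Ld}
We have $\eps\iint u^2\le o(1)\B$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$. We claim that there is $T\ge1$ such that, for all small $\eps$, every solution satisfying \eqref{boot} on $[-3T,3T]$ obeys
\begin{equation}\label{window}
\int_{-T}^T\|u\|_2^2\dd t\le\eta T\alpha^2,\qquad \alpha^2:=\frac1T\int_{-3T}^{3T}(\E+\D)\dd t .
\end{equation}
Summing translates of \eqref{window} by multiples of $2T$ gives $\iint u^2\le3\eta\int_I(\E+\D)\dd t+12T\sup_I\E$. Since $\eta$ is arbitrary, the lemma follows.

In the rest of this proof $c,C$ may depend on $\eta$, but not on $T$. We take $T$ large in terms of such constants, as required in Steps 2, 4 and 6. Suppose that \eqref{window} fails for solutions $(v_\eps,u_\eps,\vt_\eps)$ along a sequence $\eps\to0$. Then $0<\alpha_\eps^2\le K:=4R_1/\eta$. Passing to subsequences without further mention, we may assume that $\alpha_\eps\to\alpha\ge0$.

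Let $Q:=(-2T,2T)\times(0,1)$. There are $t_1\in(-3T,-2T)$ and $t_2\in(2T,3T)$ with $\E_\eps(t_i)\le\alpha_\eps^2$. Thus \eqref{p1}--\eqref{p3} hold on $Q$, with $\A$ replaced by $3T\alpha_\eps^2$. Together with \eqref{uxv} they give
\begin{equation}\label{w1}
\|p_\eps-1\|_{L^1(Q)}+\|\partial_xu_\eps/v_\eps\|_{L^1(Q)}\le C_T\alpha_\eps .
\end{equation}
Suppose that $f$ has bounded first and second derivatives and vanishes for $|\tau|\ge n$. For small $\eps$ we have $|G_f|+|H_f|\le C_f\one_{\{|\tau|\le n\}}(\Gamma+v|\tq|)(1+\Gamma)/v$. The Cauchy--Schwarz inequality, \eqref{p3} and \eqref{w1} then give
\begin{equation}\label{w2}
\|G_f\|_{L^1(Q)}+\|H_f\|_{L^1(Q)}\le C_{T,f}\,\alpha_\eps .
\end{equation}

\smallskip
\emph{Step 1. The sequence $u_\eps/\alpha_\eps$ is precompact in $L^2(Q)$.}
Let $u^k_\eps(t):=\int u_\eps\sin(k\pi x)$. By \eqref{mom} and \eqref{w1}, each $u_\eps^k/\alpha_\eps$ is bounded in $W^{1,1}(-2T,2T)$, and hence precompact in $L^2$. Let $\Lambda\ge1$. When $\D_\eps\le\Lambda$, we use $|u_\eps^k|\le\|\partial_xu_\eps\|_1/k$ and \eqref{sup}. When $\D_\eps>\Lambda$, we use \eqref{boot}. This gives
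\[
\sum_{k>k_0}|u_\eps^k|^2\le\Big(\frac{C_\Lambda}{k_0}+\frac C\Lambda\Big)\D_\eps .
\]
So the tails of the sine series of $u_\eps/\alpha_\eps$ are uniformly small in $L^2(Q)$, and the claim follows. The limit $U$ of $u_\eps/\alpha_\eps$ satisfies
\begin{equation}\label{contra}
\int_{-T}^T\|U\|_2^2\dd t\ge\eta T .
\end{equation}

\smallskip
\emph{Step 2. The case $\alpha=0$.}
Take $f(z):=z\xi(z)$. Let $S$ and $Z$ be the weak limits in $L^2(Q)$ of $f(\tau_\eps)/\alpha_\eps$ and $f(\phi_\eps)/\alpha_\eps$. By Taylor's formula, \eqref{p1} and \eqref{uxv}, each of the functions
\[
\phi_\eps-f(\phi_\eps),\quad v_\eps-\vh\big(1+f(\phi_\eps)\big),\quad p_\eps-1-f(\tau_\eps)+f(\phi_\eps),\quad \big(1-f'(\tau_\eps)\big)\partial_t\phi_\eps
\]
has norm at most $C_T\alpha_\eps^2$ in $L^1(Q)$. Divide \eqref{mass}, \eqref{mom}, and \eqref{ren} for $f(\tau)$, by $\alpha_\eps$. Using \eqref{w1} and \eqref{w2}, we obtain in the limit
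\[
\vh Z_t=U_x,\qquad U_t+(S-Z)_x=0,\qquad (c_vS+Z)_t=0 .
\]

The boundary conditions survive. Indeed, let $\one_\eps(t)$ be the indicator of $\{\D_\eps\le1\}$. The complement of this set has measure at most $T\alpha_\eps^2$, so multiplication by $\one_\eps$ does not change the weak limits. For every $\varphi\in C^1(\overline Q)$,
\[
\Big|\int_Q\one_\eps u_\eps\varphi_x\Big|+\Big|\int_Q\one_\eps f(\tau_\eps)\varphi_x\Big|\le C_T\alpha_\eps\Big(\int_Qv_\eps\varphi^2\Big)^{1/2}.
\]
Since $v_\eps\to\vh$ in $L^1(Q)$, we conclude that $U,S\in L^2(-2T,2T;H_0^1)$.

Let $U_1,S_1$ be mollifications in time, of radius less than one, of $U_t,S_t$. They vanish at $x=0$ and satisfy
\[
\partial_xU_1=-c_v\vh\,\partial_tS_1,\qquad c_p\partial_xS_1=-\partial_tU_1 .
\]
Thus $w:=U_1^2+c_pc_v\vh S_1^2$ obeys $w_x\le-2c_v\vh(U_1S_1)_t+|a|w$. Moreover, $2c_v\vh|U_1S_1|\le c_0w$ with $c_0:=\max\vh^{1/2}$. Hence the function
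\[
x\mapsto e^{-|a|x}\int_{|t|<2T-1-c_0x}w\dd t
\]
is nonincreasing, and so it vanishes. For $T>c_0+1$ we get $S_t=0$, and then $U_x=0$, on $(-T,T)\times(0,1)$. So $U=0$ there, contrary to \eqref{contra}.

\smallskip
\emph{Step 3. The case $\alpha>0$: strong convergence.}
Now $u_\eps\to u:=\alpha U$ in $L^2(Q)$. Let $f\in C_c^\infty(\R)$. Then $f(\tau_\eps)$ is bounded in $L^1_tW^{1,1}_x$. By \eqref{ren}, \eqref{w1} and \eqref{w2}, its time derivative is bounded in $L^1_tW_x^{-1,1}$. The Aubin--Lions lemma, in the form \cite[Corollary~4]{Simon}, shows that $f(\tau_\eps)$ is precompact in $L^1(Q)$. By \eqref{L1}, we may therefore assume that $\tau_\eps\to\tau$ almost everywhere.

The functions $\tau_\eps$ and $\vt_\eps$ are bounded by $C_\Lambda$ outside a set of times of measure at most $KT/\Lambda$, and on that set \eqref{L1} applies. So they converge in $L^1(Q)$. Since $p_\eps\le Ce^l\vt_\eps$ where $\phi_\eps\ge-l$, estimate \eqref{p2} shows that $p_\eps$ is equi-integrable. By \eqref{uxv}, so is $\partial_t\phi_\eps$.

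Put $\beta_\eps:=\arctan\phi_\eps$, and let bars denote weak limits in $L^1(Q)$. For $\varphi\in C_c^\infty(Q)$, identity \eqref{kaz} gives
\[
\int_Q\varphi p_\eps\beta_\eps=\int_Q\varphi\Sigma_\eps\beta_\eps+\int_Q\Psi_\eps\,\partial_t(\varphi\beta_\eps)+O(\eps).
\]
Here $\Sigma_\eps$ converges in $L^1$, and $\partial_t\beta_\eps$ converges weakly in $L^1$. The functions $\Psi_\eps$ are bounded in $L^\infty\cap W^{1,1}(Q)$, so they converge almost everywhere. We pass to the limit, integrate by parts in time, and use $\overline p=\Sigma-\Psi_t$. The result is
\[
\overline{p\beta}=\overline p\,\overline\beta .
\]
As $\tau_\eps$ converges almost everywhere, this says that $e^{-z}$ and $\arctan z$ have zero covariance under the Young measure of $\phi_\eps$. One function is strictly decreasing and the other strictly increasing, so the Young measure is a Dirac mass almost everywhere. Hence $\phi_\eps\to\phi$ almost everywhere and $p_\eps\to p=\vt/v$ in $L^1(Q)$, where $\vt:=\vh e^\tau$ and $v:=\vh e^\phi$. By Fatou's lemma the limit satisfies \eqref{L1} and $\int v\le1$.

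\smallskip
\emph{Step 4. The limit entropy is stationary and bounded.}
Let $r$ be the weak limit of $\partial_t\phi_\eps=\partial_xu_\eps/v_\eps$. For $f\in C_c^\infty(\R)$ we obtain $f(\phi)_t=f'(\phi)r$. From \eqref{ren} and \eqref{w2} we also obtain $c_vf(\tau)_t=-f'(\tau)r$. Take $f(z)=z\xi(z/n)$ and let $n\to\infty$. This gives $(c_v\tau+\phi)_t=0$. Hence
\begin{equation}\label{b}
p=b(x)e^{c_p\tau},\qquad v=\frac{\vh}{b(x)}e^{-c_v\tau},\qquad \|\ln b\|_1\le C .
\end{equation}

By \eqref{sup}, there is $\Lambda$, independent of $T$, such that $|u_\eps|,|\tau_\eps|\le\Lambda$ whenever $\D_\eps\le K$. The remaining times have measure at most $T$. So, with $\zeta(t):=\xi(t/T)$,
\[
\omega(x):=\frac1T\int_{-2T}^{2T}\zeta\,\xi(u/\Lambda)\,\xi(\tau/\Lambda)\dd t\in[1,4].
\]
Apply \eqref{ren} to
\[
f(u,\tau):=e^{-c_p\tau}\xi(\tau/\Lambda)\int_0^u\xi(z/\Lambda)\dd z .
\]
The first two terms on its right-hand side are bounded by $C\psi_\eps\Gamma_\eps/\sqrt{v_\eps}$, where $\psi_\eps:=\xi(\tau_\eps/(2\Lambda))/\sqrt{v_\eps}$. By Step 3, $\psi_\eps$ converges strongly in $L^2(Q)$. By \eqref{b}, its limit is at most $Cb\sqrt v$. Let $\delta$ be the weak limit of $\Gamma_\eps/\sqrt{v_\eps}$ in $L^2(Q)$. We multiply \eqref{ren} by $\zeta/T$, integrate in time and let $\eps\to0$. We find that $b\omega\in W^{1,1}(0,1)$ and
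\[
|(b\omega)_x|\le\frac CT+m\,b\omega,\qquad m(x):=\frac CT\int_{-2T}^{2T}\sqrt v\,\delta\dd t .
\]
Here $\|m\|_1\le C$, because $\int_Qv\le4T$ and $\int_Q\delta^2\le KT$. Gronwall's lemma gives $\max b\omega\le C(\min b\omega+1/T)$. By \eqref{b}, $\min b\omega\le C$ and $\max b\omega\ge c$. For large $T$ we conclude that
\begin{equation}\label{b2}
c\le b\le C,\qquad \|(b\omega)_x\|_1\le C .
\end{equation}

\smallskip
\emph{Step 5. No vacuum appears in the limit.}
Put $\D:=\liminf\D_\eps$. Fatou's lemma gives $\int_{-2T}^{2T}\D\dd t\le T\alpha^2$. By \eqref{sup}, \eqref{b} and \eqref{b2}, the function $p_*(t):=\operatorname{ess\,inf}_xp(t,x)$ is positive for almost every $t$.

Let $Y$ be the weak$^*$ limit of $Y_\eps$ in $L^\infty(Q)$. Then $Y_t=u$, and \eqref{virial} becomes
\begin{equation}\label{vir1}
\ddt\int uY=\int(u^2+\vt-p\vh).
\end{equation}
Let the superscript $\nu$ denote mollification in $x$ with an even nonnegative kernel of radius $\nu$. Before mollifying, we reflect $Y$ and $u$ oddly at the walls, and $v$ and $\vh$ evenly. The function $V_\nu:=Y^\nu_x+\vh^\nu$ is the weak$^*$ limit of $v_\eps^\nu$. Hence $\int V_\nu=1$ and, by Fatou's lemma, $V_\nu\ge v^\nu$. We test the limit equation $u_t+p_x=0$ with $Y^\nu$, which is Lipschitz and vanishes at the walls:
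\[
\ddt\int uY^\nu=\int(uu^\nu+pV_\nu-p\vh^\nu)\ge\int(uu^\nu+pv^\nu-p\vh^\nu)+p_*\Big(1-\int v\Big).
\]
Let $\nu\to0$ in the sense of distributions in time, using Fatou's lemma and $pv=\vt$. Comparison with \eqref{vir1} gives $\int v=1$ for almost every $t$. By Scheff\'e's lemma, $v_\eps\to v$ in $L^1(Q)$. In particular, $v_t=u_x$.

For almost every $t$, the functions $v_\eps,u_\eps,\tau_\eps$ now converge in $L^1(0,1)$. Choose a subsequence, depending on $t$, along which $\D_\eps(t)\to\D(t)<\infty$. Along it $\tau_\eps(t)$ is uniformly bounded, $\sqrt{v_\eps}$ and $\sqrt{v_\eps\vt_\eps}$ converge strongly in $L^2$, and $\partial_x\tau_\eps/\sqrt{v_\eps}$ and $\partial_xu_\eps/\sqrt{v_\eps\vt_\eps}$ converge weakly in $L^2$. So $\tau_\eps(t)$ and $u_\eps(t)$ converge weakly in $W^{1,1}$, and
\begin{equation}\label{trace}
u(t),\tau(t)\in W_0^{1,1}(0,1),\qquad \int\frac1v\Big(\frac{u_x^2}{\vt}+\tau_x^2\Big)\le\D(t).
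\end{equation}

\smallskip
\emph{Step 6. The sidewise energy estimate.}
By \eqref{b} and \eqref{b2}, $v\vt\le C(v+\vt)$. Hence \eqref{trace} gives
\[
\|u\|_\infty\le\|u_x\|_1\le C\sqrt\D,\qquad \|e^{c_p\tau/2}\|_\infty\le1+C\int\sqrt p\,|\tau_x|\le1+C\sqrt\D .
\]
Thus $\|p\|_\infty+\|\vt\|_\infty\le C(1+\D)$. Also $\|\omega_x\|_1\le C$, so $b\in W^{1,1}$ with $\|b_x\|_1\le C$. We have $p_x=p(c_p\tau_x+b_x/b)$, together with
\[
\|p\tau_x\|_1^2\le\D\int p\vt,\qquad \|\vt\tau_x\|_1^2\le\D\int v\vt^2 .
\]
Consequently,
\begin{equation}\label{integr}
\|uu_x\|_1+\|p_x\|_1+\|vp_x\|_1\le C(1+\D)\in L^1(-2T,2T).
\end{equation}

Since $\tau(t,0)=0$, the wall pressure $p(t,0)=b(0)=:P$ is constant in time. By \eqref{b} we can write $v=V(x)(p/P)^{-1/\gamma}$, where $c\le V\le C$ and $\|V_x\|_1\le C$. Define
\[
\Pi(p):=\int_P^p\big(1-(z/P)^{-1/\gamma}\big)\dd z\ge0,\qquad w:=\frac{u^2}{2}+V\Pi(p).
\]
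Then $w(t,0)=0$. For almost every $x$, the functions $u$ and $v$ are absolutely continuous in time, and
\[
\big(u(v-V)\big)_t=uu_x-(v-V)p_x=w_x-V_x\Pi(p).
\]
All terms belong to $L^1(Q)$, by \eqref{integr} and $\Pi(p)\le C(1+\D)$. Multiply by $\zeta^2$, integrate in time, and apply Gronwall's lemma in $x$, using $|V_x|\Pi\le C|V_x|w$. This gives
\[
X:=\int_Q\zeta^2w\le\frac CT\int_{-2T}^{2T}\zeta\sqrt\D\,\|v-V\|_1\dd t .
\]
If $\D\le1$, then $c\le p\le C$, and so $(v-V)^2\le Cw$. If $\D>1$, then $\|v-V\|_1\le C\le C\sqrt\D$. Therefore $X\le C\alpha\sqrt{X/T}+C\alpha^2$, whence $X\le C\alpha^2$. On the other hand, \eqref{contra} gives $2X\ge\eta T\alpha^2$. As $C$ does not depend on $T$, this is impossible for large $T$.
\end{proof}

\subsection{Renormalization of the heat equation}\label{S35}

\begin{lemma}\label{Ll}
We have $\Ly(t_2)+c\eps\int_I\D\dd t\le\Ly(t_1)+o(1)\B$.
\end{lemma}

\begin{proof}
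Multiply \eqref{mass} by $1-e^{-\phi}$, \eqref{mom} by $u$, and \eqref{heat} by $1-h$, with $h$ from \eqref{defh}. Since $u=0$ and $h=1$ at the walls, we get
\[
\ddt\Ly=\eps\int\Big(qh_x-\frac{\vh u_x^2}{v\vt}\Big)-\int g\chi^2(\tau+J)\frac{\sigma u_x}{\vt}.
\]
We have $\eps\sigma u_x/\vt=\sigma^2/p+\sigma\ge\sigma$. By Lemma~\ref{Lc}, the time integral of the last term, with its sign, is therefore at most $CJ^{-1/3}\B$.

Fix an integer $n\ge2$, put $l:=e^{2n}$ and $N:=e^l$, and let $\eps$ be so small that $J>2n$. Define
\[
f(u,\tau):=u\,e^{-\tau}\xi(u/N)\,\xi(\tau/n),\qquad \mathcal Z:=\{\tau>-J\}\setminus\{|u|\le N,\ |\tau|\le n\}.
\]
We have $|f_{u\tau}|+N|f_{uu}|\le Ce^{-\tau}$, and $\sqrt\vt\le CN$ on the support of $f$. Hence $|p\,\partial_xf_u|\le C\Gamma/v$, with $C$ independent of $n$. Recall that $q=\kappa p(\tau_x+a)$. There are three regions.
\begin{itemize}
\item Where $|u|\le N$ and $|\tau|\le n$, we have $h=e^{-\tau}=f_u$, and so $qh_x=-\kappa\vh\tau_x^2/v+\kappa a\,p\,\partial_xf_u$.
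\item On $\mathcal Z$, since $g>0$ and $\chi'\le0$, we have $qh_x\le-\kappa\vh\tau_x^2/v+C(|\tau_x|+1)/v$.
\item Where $\tau\le-J$, we have $f=0$ and $qh_x=-\kappa\overline\vt(\tau_x+a)^2/v$.
\end{itemize}
Young's inequality now yields, with constants independent of $n$,
\begin{equation}\label{lyap}
\Ly(t_2)+c\eps\int_I\D\dd t\le\Ly(t_1)+CJ^{-1/3}\B+C\eps\iint_{\mathcal Z}\frac1v+\eps\kappa a\iint p\,\partial_xf_u .
\end{equation}

We split $\mathcal Z$ into three parts. Where $\tau<-n$, we use Lemma~\ref{Lc}. Where $\tau>n$, we use $1/v\le Ce^{-n}p$ and \eqref{p1}. On the rest we have $|\tau|\le n$ and $|u|>N$, so that
\[
\frac1v\le Ce^np\,\one_{\{\phi<-l\}}+Ce^l\frac{u^2}{N^2},
\]
and we use \eqref{p2}. Altogether,
\begin{equation}\label{tail}
\eps\iint_{\mathcal Z}\frac1v\le C\big(n^{-1/6}+e^n\eps\big)\B .
\end{equation}

It remains to estimate the last term of \eqref{lyap}. At the walls $f_u=1$ and $f_\tau=0$. So the boundary terms in the integral of \eqref{ren} add up to $[\sigma]_0^1=\ddt\int u$, and
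\begin{equation}\label{normal}
\int p\,\partial_xf_u=\ddt\int(f-u)+\int\frac{f_\tau u_x}{c_vv}-\eps\int H_f .
\end{equation}
We have $|f-u|\le C_n(u^2+\Phi(\tau))$. On the set $\mathcal S:=\{|u|\le2N,\ |\tau|\le2n\}$, outside of which $f$ vanishes,
\[
|f_\tau u_x|\le C_n|u|\Gamma,\qquad |H_f|\le C_n\frac{\Gamma^2+u^2+v^2\tq^{\,2}}{v}.
\]
Put $\mathcal U:=\eps\iint_{\mathcal S}u^2/v$. By \eqref{normal} and \eqref{p3},
\[
\eps\Big|\iint p\,\partial_xf_u\Big|\le C_n\big(\eps\B+\sqrt{\B\,\mathcal U}+\eps\,\mathcal U\big).
\]
For every $m\ge1$, Lemma~\ref{Ld} and \eqref{p2} give
\[
\mathcal U\le Ce^m\eps\iint u^2+C_n\eps\iint_{\{\phi<-m\}}p\le\Big(e^mo(1)+\frac{C_n}{m}+C_n\eps\Big)\B .
\]
We insert these bounds and \eqref{tail} into \eqref{lyap}. The resulting coefficient of $\B$ is as small as we wish if we choose first $n$ large, then $m$ large, and finally $\eps$ small.
\end{proof}

\subsection{Exponential decay and end of the proof}\label{S36}

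By Lemma~\ref{Ll}, \eqref{equiv} and \eqref{p4}, there is $c_1>0$ such that
\[
\E(t_2)+c_1\eps\int_I(\E+\D)\dd t\le K_0\E(t_1)+o(1)\B .
\]
The same inequality on the subintervals $[t_1,t]$ bounds $\sup_I\E$ by the same right-hand side. We add the two estimates and fix $\eps_0$ so small that $o(1)\B$ can be absorbed. For $\eps\le\eps_0$ we obtain
\begin{equation}\label{final}
\sup_I\E+c_1\eps\int_I(\E+\D)\dd t\le4K_0\E(t_1).
\end{equation}
For $t_1=0$ this improves \eqref{boot} to $\E\le4K_0R$. By continuity, \eqref{boot} and \eqref{final} hold on every compact subinterval of the maximal interval of existence $[0,T_*)$.

For $s<t<T_*$, two applications of \eqref{final} give
\[
(t-s)\E(t)\le4K_0\int_s^t\E\dd t'\le\frac{16K_0^2}{c_1\eps}\E(s).
\]
Put $\lambda:=c_1/(16eK_0^2)$. Then $\E$ decreases at least by the factor $e$ over every time interval of length $1/(\lambda\eps)$. Together with \eqref{final}, this proves \eqref{decay} on $[0,T_*)$.

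Global existence and the uniform $H^1$ bound now follow by the method of \cite{KS}. We include the argument. From here on, constants may depend on $\eps$ and on the data, but not on time. By \eqref{final}, $\int_0^{T_*}\D\dd t\le C$.

\smallskip
\emph{Bounds for $v$.} By \eqref{kaz}, the function $y:=ve^{-\Psi/\eps}$ is comparable to $v$ and solves
\begin{equation}\label{y}
\eps y_t+\Sigma y=\vt e^{-\Psi/\eps}.
\end{equation}
Integrating $(e^{\tau_+/2})_x$ from a wall, we find $\|\vt\|_\infty\le C+C\D\|v\|_\infty$. Hence \eqref{y} gives
\[
\|y(t)\|_\infty\le C+C\int_0^t\D\|y\|_\infty\dd s,
\]
and $v\le C$ by Gronwall's lemma. By \eqref{sup}, $\vt\ge ce^{-C\sqrt\D}$. So \eqref{y} and Jensen's inequality give
\[
y(t,x)\ge ce^{-Ct}+c\int_{(t-1)_+}^te^{-C\sqrt\D}\dd s\ge c .
\]
Thus $c\le v\le C$. In particular, $\|\vt\|_\infty\le C(1+\D)$ and $\|u\|_\infty^2\le C\D$.

\smallskip
\emph{Bounds in $H^1$.} The function $E:=c_v(\vt-\vh)+u^2/2$ vanishes at the walls and satisfies $E_t=(\sigma u+\eps q)_x$. We test this equation with $E$, and \eqref{mom} with $u^3$. For a large constant $C_1$, the quantity $\mathcal Y:=1+\int(E^2+C_1u^4)$ then obeys
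\[
\ddt\mathcal Y+c\|\vt_x\|_2^2\le C+C\int\vt^2u^2\le C(1+\D)\mathcal Y,\qquad \mathcal Y\le C(1+\D).
\]
The uniform Gronwall lemma bounds $\mathcal Y$, and hence $\|\vt\|_2$. It also bounds the integrals of $\|\vt_x\|_2^2$ over time intervals of length at most one. Testing \eqref{mom} with $u$ gives the same bound for the integrals of $\|u_x\|_2^2$. Differentiating \eqref{y}, we get
\[
\eps y_{xt}+\Sigma y_x=(\vt_x-\vt u/\eps)e^{-\Psi/\eps}.
\]
Since $\Sigma\ge c$, this gives $\|y_x\|_2\le C$, and so $\|v_x\|_2\le C$.

Next we test \eqref{mom} with $-u_{xx}$. Using $\|z\|_\infty^2\le C\|z\|_2\|z\|_{H^1}$, we obtain
\[
\ddt\|u_x\|_2^2+c\|u_{xx}\|_2^2\le C\big(\|u_x\|_2^2+\|\vt\|_{H^1}^2\big).
\]
So $\|u_x\|_2\le C$, and the integrals of $\|u_{xx}\|_2^2$ over unit time intervals are bounded. Testing \eqref{heat} with $-\vt_{xx}$ then gives
\[
\ddt\|\vt_x\|_2^2\le C\big(\|\vt\|_{H^1}^2+\|u_x\|_{H^1}^2\big),
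\]
whence $\|\vt_x\|_2\le C$.

Finally, $\sigma u_x\ge-\vt^2/(4\eps v)\ge-C\vt^2$. The minimum principle therefore gives $\vt\ge c/(1+t)$, and consequently $T_*=\infty$. Since $v$ and $\vt$ are bounded above, we have $\|(v-\vh,u,\vt-\vh)\|_2^2\le C\E$. Interpolating between this estimate and the $H^1$ bound, we deduce \eqref{unif} from \eqref{decay}. The proof of Theorem~\ref{T} is complete. \qed

\appendix

\section{Remarks on possible extensions}

This appendix records where the two restrictions of Theorem~\ref{T} are used. It contains no further results.

\subsection{A threshold independent of the data}
The bound \eqref{boot} makes the mass of the cold gas small in Lemma~\ref{Lc}, and it bounds the mean pressure $\Sigma$. Without it, a little very hot gas may press most of the mass into thin slabs of moderate temperature. Such a slab has its own acoustic time scale and need not touch a wall, so the proof of Lemma~\ref{Ld} does not apply to it. To make $\eps_0$ independent of $R$, it would suffice to show that every solution eventually enters a set $\{\E\le R_0\}$, with $R_0$ independent of small $\eps$.

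\subsection{Knudsen numbers of order one}
The smallness of $\eps$ separates the time of acoustic damping from the time of heat diffusion. When $\eps$ is of order one and $|a|$ is large, we have no argument that gives a sign to the right-hand side of \eqref{basic}, and we leave stability in that range open.

\end{document}
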